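\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newcommand\sO{{\mathcal O}}
\newcommand\sC{{\mathcal C}}
\newcommand\sM{{\mathcal M}}
\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bP{{\mathbb P}}
\newcommand\ddbar{i\partial\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Holomorphic maps onto compact complex manifolds]{Holomorphic maps onto compact complex manifolds with pseudo-effective canonical bundle}
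\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a compact complex manifold, not necessarily K\"ahler, whose canonical bundle is pseudo-effective. We show that a surjective holomorphic map from a normal compact complex space onto $Y$ has unobstructed deformations, and that all of them come from automorphisms of an intermediate finite covering of $Y$. For K\"ahler manifolds of non-negative Kodaira dimension this is due to Hwang and Peternell, and the covering is then unramified. In general ramification is needed, but only when the algebraic dimension of $Y$ is at most $\dim Y-2$, and this bound is sharp. The proof treats infinitesimal deformations as multi-valued vector fields and shows that they are tangent to the divisors along which they branch.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our subject is the space of deformations of a surjective holomorphic map whose target is a compact complex manifold with no K\"ahler assumption. Given $f:X\to Y$, we write $\Hol(X,Y)$ for the Douady space of holomorphic maps, with its possibly non-reduced structure, and $\Hol_f(X,Y)$ for the connected component through $f$. The identity component of the automorphism group of a compact complex space $Z$ is denoted by $\Aut^0(Z)$. The main result is the following.

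\begin{theorem}\label{main}
Let $Y$ be a compact complex manifold with pseudo-effective canonical bundle, for instance one of non-negative Kodaira dimension. Every surjective holomorphic map $f:X\to Y$ from a normal compact complex space has a factorization
$$
\xymatrix{ X \ar[r]_{\alpha} \ar@/^0.3cm/[rr]^{f} & Z \ar[r]_{\beta} & Y }
$$
into surjective maps such that
\begin{enumerate}
\item $Z$ is normal and $\beta$ is finite;
\item the map $g\mapsto\beta\circ g\circ\alpha$ induces an isomorphism of complex spaces
$$
\big(\Aut(Z/Y)\cap\Aut^0(Z)\big)\big\backslash\Aut^0(Z)\longrightarrow\Hol_f(X,Y).
$$
\end{enumerate}
Thus the deformations of $f$ are unobstructed and $\Hol_f(X,Y)$ is a homogeneous complex manifold.
\end{theorem}

Hwang and Peternell [HP07, Theorem 1.1] obtained this when $Y$ is K\"ahler and $\kappa(Y)\geq0$, with the further conclusions that $\beta$ is unramified and $\Aut^0(Z)$ is a complex torus. The next theorem, whose third part contains theirs, describes what remains of these two conclusions. Let $a(Y)$ be the algebraic dimension of $Y$.

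\begin{theorem}\label{suppl}
The factorization in Theorem \ref{main} can be chosen with the following properties.
\begin{enumerate}
\item $\beta$ factors through an unramified covering $Y_1\to Y$ such that every section of $f^*T_Y$ is the sum of the pull-back of a vector field on $Y_1$ and a section tangent to the fibers of the algebraic reduction of $Y$.
\item If $a(Y)\geq\dim Y-1$, then $\beta$ is unramified.
\item If $\Hol_f(X,Y)$ is compact, then $\beta$ is unramified and $\Aut^0(Z)$ is a complex torus. This is always the case when $Y$ is in Fujiki's class $\sC$.
\item If $Y$ has a Hermitian metric $\omega$ with $\partial\bar\partial\omega=0$, then $\Aut^0(Z)$ is commutative.
\end{enumerate}
In the cases {\rm (3)} and {\rm (4)} one has $\Hol_f(X,Y)\simeq\Aut^0(Z)$.
\end{theorem}

Ramification cannot be avoided in general. In each dimension $n\geq3$ there are examples with $K_Y$ trivial and $a(Y)=n-2$ in which $\beta$ must ramify and $\Hol_f(X,Y)$ is non-compact of arbitrarily large dimension. For a K\"ahler manifold, $K_Y$ is pseudo-effective exactly when $Y$ is not uniruled [Ou25]. Outside the K\"ahler class the latter condition is not enough: the conclusion of Theorem \ref{main} fails for a Hopf surface.

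\medskip
For projective targets which are not uniruled, possibly singular, the factorization theorem is due to Hwang, Kebekus and Peternell [HKP06]; see [KP08] for uniruled projective targets. K\"ahler targets with $c_1=0$ had been treated in [KSW81] and [Hw05]. The argument of [HKP06] rests on Miyaoka's generic semi-positivity, and [HP07] reduces to it by using the compactness of cycle spaces. Neither tool is available on a general compact complex manifold. In that generality the closest earlier results known to us are those of Horst [Ho87], recalled in [HP07, Section 2]. She factorizes a reduced family of finite maps through the automorphisms of a possibly ramified covering, provided that either the family is compact and $\kappa(Y)\geq0$, or the branch locus and its preimage stay fixed in the family.

Our main point is that the relevant part of the branch locus is automatically fixed, even infinitesimally. When $f$ is finite, a section of $f^*T_Y$ is a multi-valued vector field on $Y$, and also a meromorphic vector field on $X$. Call it \emph{logarithmic} along a prime divisor $R\subset X$ if this meromorphic vector field is holomorphic and tangent to $R$ at the general point of $R$.

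\begin{theorem}\label{key}
Let $Y$ be a compact complex manifold with pseudo-effective canonical bundle, $f:X\to Y$ a finite Galois covering with $X$ normal, and $R\subset X$ a prime divisor. If the inertia group of $R$ acts non-trivially on $H^0(X,f^*T_Y)$, then every section of $f^*T_Y$ is logarithmic along $R$.
\end{theorem}

Two ingredients are prepared in Section 2. An integration by parts due to Demailly [De02] shows that multi-valued vector fields preserve a volume and commute as derivations of the field of meromorphic functions. Counting the intersections of orbits with a divisor then gives two criteria for the divisor to be invariant under a flow. Theorem \ref{key} is proved in Section 3, and Theorems \ref{main} and \ref{suppl} are deduced in Section 4. The projective and K\"ahler cases are not used, so we also obtain a proof of the theorem of [HP07] which is free of positive characteristic. The examples are in Section 5.

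\section{Preliminaries}

Complex spaces are assumed connected, and $\sM(X)$ is the field of meromorphic functions on $X$. Let $Z$ be normal and compact. A holomorphic vector field defined outside an analytic set of codimension $\geq2$ extends to $Z$, and $H^0(Z,T_Z)$ is the Lie algebra of the complex Lie group $\Aut^0(Z)$. Connected group actions lift to the functorial resolution $M\to Z$ (see [Ko07, Chapter 3]), so that $\Aut^0(M)=\Aut^0(Z)$.

By a \emph{psh volume} on a complex manifold we mean a measure $\mu$ which, in each holomorphic chart, is $e^\varphi$ times Lebesgue measure for a plurisubharmonic (psh) function $\varphi\not\equiv-\infty$. The weights $\varphi$ are precisely those of a singular metric with non-negative curvature on the canonical bundle. So a compact manifold has a psh volume if and only if its canonical bundle is pseudo-effective. Such a measure has bounded density and charges every non-empty open set. Its pull-back under a generically finite surjective map of manifolds is again a psh volume.

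The first derivatives of a psh function are locally integrable. Hence the divergence of a local holomorphic vector field $v=\sum v_j\,\partial/\partial y_j$,
$$
\dv_\mu v=\sum_j\frac{\partial v_j}{\partial y_j}+v(\varphi),
$$
is defined almost everywhere. It does not depend on the chart.

The first lemma is the computation of [De02], in the two degrees where no K\"ahler form is needed.

\begin{lemma}\label{stokes}
Let $M$ be a compact complex manifold of dimension $n$, let $L$ be a line bundle with a singular metric whose local weights $\varphi$ are psh, and let $\theta\in H^0(M,\Omega^p_M\otimes L^{-1})$. Put $\partial_\varphi\theta=\partial\theta+\partial\varphi\wedge\theta$. Suppose that either $p=n-1$ and $\gamma=1$, or $p=n-2$ and $\gamma$ is a smooth semi-positive $(1,1)$-form with $\partial\bar\partial\gamma=0$. Then
$$
\partial_\varphi\theta\wedge\overline{\partial_\varphi\theta}\wedge\gamma=0\quad\mbox{almost everywhere.}
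$$
\end{lemma}

\begin{proof}
The form $S=i^{p^2}e^\varphi\,\theta\wedge\bar\theta$ is globally defined and has bounded coefficients. If $\varphi$ is smooth, then
$$
\ddbar S=i^{(p+1)^2}e^\varphi\,\partial_\varphi\theta\wedge\overline{\partial_\varphi\theta}+\ddbar\varphi\wedge S,
$$
and the product of either term with $\gamma$ is non-negative. In general, regularize $\varphi$ by convolution in a chart. The smooth psh functions $\varphi_\epsilon$ decrease to $\varphi$, and $\partial\varphi_\epsilon\to\partial\varphi$ almost everywhere. For a test function $\chi\geq0$ supported in the chart, Fatou's lemma gives
$$
\int S\wedge\ddbar(\chi\gamma)\ \geq\ \int\chi\, i^{(p+1)^2}e^\varphi\,\partial_\varphi\theta\wedge\overline{\partial_\varphi\theta}\wedge\gamma\ \geq\ 0.
$$
When $\chi$ runs through a partition of unity, the left hand sides add up to $\int S\wedge\ddbar\gamma=0$.
\end{proof}

\begin{proposition}\label{bracket}
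Let $Y$ be a compact complex manifold with a psh volume $\mu$, let $f:X\to Y$ be finite and surjective with $X$ normal, and let $v,w\in H^0(X,f^*T_Y)$.
\begin{enumerate}
\item Away from the branch locus, every local branch of $v$ satisfies $\dv_\mu v=0$.
\item The meromorphic vector field $[v,w]$ annihilates $\sM(X)$.
\item If $Y$ has a Hermitian metric $\omega$ with $\partial\bar\partial\omega=0$, then $[v,w]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n=\dim Y$. Take a resolution $M\to X$, let $\pi:M\to Y$ be the induced map, and give $L=\pi^*K_Y$ the weights $\varphi\circ\pi$. Contraction and pull-back of forms define holomorphic bundle maps
$$
\pi^*\textstyle\bigwedge^kT_Y\simeq\pi^*\Omega_Y^{n-k}\otimes L^{-1}\longrightarrow\Omega_M^{n-k}\otimes L^{-1}.
$$
So Lemma \ref{stokes} applies to the twisted forms given locally by $\iota_v\Omega$ and $\iota_v\iota_w\Omega$, where $\Omega=dy_1\wedge\dots\wedge dy_n$. We compute on the open set where $\pi$ is locally biholomorphic. There $\partial_\varphi(\iota_v\Omega)=(\dv_\mu v)\,\Omega$, which proves (1). Cartan's formula gives
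$$
\partial_\varphi(\iota_v\iota_w\Omega)=\iota_{[v,w]}\Omega+(\dv_\mu v)\,\iota_w\Omega-(\dv_\mu w)\,\iota_v\Omega=\iota_{[v,w]}\Omega.
$$
For $n=1$ the left hand side is zero, so $[v,w]=0$. For $n\geq2$ the lemma says that $[v,w]$ has length zero for every semi-positive $\partial\bar\partial$-closed $(1,1)$-form $\gamma$ on $M$. The choice $\gamma=\pi^*\omega$ gives (3). Given $h\in\sM(X)$, choose $M$ so that $h:M\to\bP^1$ is holomorphic, and take for $\gamma$ the pull-back of the Fubini--Study form. This gives $[v,w](h)=0$.
\end{proof}

\begin{lemma}\label{flowbox}
Let $\mu$ be a psh volume on a complex manifold and $v$ a holomorphic vector field with $\dv_\mu v=0$. Then the local flow of $v$ preserves $\mu$, and $v$ is tangent to every hypersurface on which the weights of $\mu$ are $-\infty$.
\end{lemma}

\begin{proof}
Near a point where $v\neq0$, choose coordinates with $v=\partial/\partial y_1$. Then $\partial\varphi/\partial y_1=0$ as a distribution, and $\partial\varphi/\partial\bar y_1=0$ since $\varphi$ is real. The convolutions of $\varphi$ are therefore independent of $y_1$, and so is their pointwise limit $\varphi$. This gives the invariance of $\mu$. If $\varphi$ were $-\infty$ on a hypersurface transverse to $v$, it would be $-\infty$ on an open set.
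\end{proof}

In particular every holomorphic flow on a compact manifold preserves every psh volume. For related invariant measures see [FT26]. We use the invariance as follows.

\begin{proposition}\label{count}
Let $M$ be a compact complex manifold with pseudo-effective canonical bundle, $v$ a holomorphic vector field and $D$ a prime divisor on $M$. Then $v$ is tangent to $D$ in each of the following cases.
\begin{enumerate}
\item Some non-zero section of $\Sym^dT_M$, $d\geq1$, vanishes on $D$.
\item $v$ has a zero outside $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $v$ is not tangent to $D$. Let $(\phi_z)_{z\in\bC}$ be its flow and let $\mu$ be a psh volume. For $x\notin D$ let $\nu_x$ be the pull-back of $D$ under $z\mapsto\phi_z(x)$, viewed as a measure on $\bC$, and consider the counting function
$$
N_r(x)=\int_{|z|<r}\log\frac{r}{|z|}\,d\nu_x(z).
$$
Since $\mu$ is invariant under the flow, the measure $\nu=\int\nu_x\,d\mu(x)$ is invariant under translations. It charges the unit disc, because $v$ is transverse to $D$ somewhere. Hence there is $c>0$ such that
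\begin{equation}\label{quadratic}
\int_MN_r\,d\mu\ \geq\ \log2\cdot\nu(\{|z|<r/2\})\ \geq\ cr^2\qquad(r\geq2).
\end{equation}
In both cases we contradict this by a bound which is linear in $r$. The letter $C$ denotes constants independent of $r$ and $x$.

\smallskip
(1) Let $s$ be the section and fix a Hermitian metric on $M$. The entire function $F_x(z)=(\phi_z^*s)(x)$, with values in $\Sym^dT_xM$, vanishes on the divisor $\nu_x$. By compactness of $M$ and the group law, $\|F_x(z)\|\leq e^{C(1+|z|)}$. Jensen's formula yields
$$
N_r(x)\leq C(1+r)-\log\|s(x)\|.
$$
As $\log\|s\|$ is $\mu$-integrable, this contradicts (\ref{quadratic}).

\smallskip
(2) Let $s$ be the canonical section of $\sO_M(D)$. Fix a smooth metric on this bundle and put $u_r=N_r+\log\|s\|$. If $U$ is a coordinate ball, the pull-back of $D$ to $\bC\times U$ under the flow is the divisor of a holomorphic function $F$. Jensen's formula reads
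$$
N_r(x)+\log|F(0,x)|=\frac1{2\pi}\int_0^{2\pi}\log|F(re^{i\vartheta},x)|\,d\vartheta.
$$
The right hand side is psh in $x$, while $\log\|s\|-\log|F(0,\cdot)|$ is smooth and independent of $r$. Therefore $N_r$ is psh outside $D$, and $u_r$ extends to a $\Theta$-psh function on $M$ for a smooth form $\Theta$ independent of $r$. By (\ref{quadratic}), $\sup_Mu_r$ grows at least quadratically.

Choose coordinates centered at a zero of $v$ such that the ball $\{|x|\leq2\}$ misses $D$, and put $\lambda_r(\rho)=\sup_{|x|\leq\rho}N_r$. The $\Theta$-psh functions with supremum $0$ form a compact subset of $L^1(M)$ (a standard consequence of [H\"o94, Theorem 3.2.12]). Their suprema over the unit ball are thus bounded below, and we get
$$
\sup_Mu_r-C\leq\lambda_r(1)\leq\lambda_r(2)\leq\sup_Mu_r+C.
$$
Since $\lambda_r$ is a convex function of $\log\rho$, it follows that
$$
\lambda_r(1)\leq\lambda_r(\rho)+C\log(1/\rho)\qquad(0<\rho\leq1).
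$$
On the ball we have $|v(x)|\leq A|x|$ for some $A>0$. So $|x|\leq e^{-Ar}$ and $|z|\leq r$ imply $|\phi_z(x)|\leq1$, whence $\lambda_r(e^{-Ar})=0$. We conclude that $\sup_Mu_r\leq C(1+r)$, a contradiction.
\end{proof}

\section{Proof of Theorem 1.3}

In this section $Y$ is a compact complex manifold of dimension $n$ with a psh volume $\mu$, and $f:X\to Y$ is a finite Galois covering with group $G$ and $X$ normal. Put $V=H^0(X,f^*T_Y)$ and
$$
V_0=\{v\in V\mid v(h)=0\mbox{ for all }h\in\sM(Y)\}.
$$
These are the sections tangent to the fibers of the algebraic reduction. They also annihilate $\sM(X)$, which is algebraic over $\sM(Y)$. Let $G_0$ be the kernel of the action of $G$ on $V/V_0$, let $W=V^{G_0}$, and let
$$
q:X\to Y_0=X/G_0
$$
be the quotient. The subspaces $V_0$ and $W$ are $G$-stable, and averaging over $G_0$ gives
\begin{equation}\label{sum}
V=W+V_0.
\end{equation}

Let $R\subset X$ be a prime divisor and $B=f(R)$. Near a general point of $R$ there are coordinates in which
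$$
f(t,y_2,\dots,y_n)=(y_1,\dots,y_n),\qquad y_1=t^m,\qquad R=\{t=0\}.
$$
The inertia group $I_R\subset G$ is cyclic of order $m$ and multiplies $t$ by the $m$-th roots of unity. For a subgroup $H\subset G$, the map $X/H\to Y$ is unramified at the general point of the image of $R$ if and only if $I_R\subset H$.

A section $\sum a_j\,\partial/\partial y_j$ of $f^*T_Y$ is logarithmic along $R$ exactly when $t^m$ divides $a_1$. If it is moreover $H$-invariant, the induced vector field on $X/H$ is holomorphic at the general point of the image of $R$. The order $\ord_R$ of a vector field always means its order as a meromorphic section of $f^*T_Y$.

We call a non-zero $v\in V$ \emph{branched along} $R$ if it is an eigenvector of $I_R$ with non-trivial character. Locally such a section has the form
$$
v=t^ku,\qquad k=\ord_Rv>0,\quad m\nmid k,
$$
where $u$ is a holomorphic vector field on an open subset of $Y$.

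\begin{lemma}\label{branched}
A section which is branched along $R$ is logarithmic along $R$. As a vector field on $X$ it vanishes along $R$.
\end{lemma}

\begin{proof}
The measure $\mu'=|y_1|^{2k/m}\mu$ is a psh volume on the chart, and its weight is $-\infty$ on $B$. By Proposition \ref{bracket}(1),
$$
0=\dv_\mu(y_1^{k/m}u)=y_1^{k/m}\dv_{\mu'}u.
$$
Lemma \ref{flowbox} shows that $u$ is tangent to $B$. Thus $u$ lifts to a holomorphic vector field tangent to $R$, and both assertions about $t^ku$ follow.
\end{proof}

We call $w\in V$ \emph{transverse} to $R$ if it is $I_R$-invariant and not logarithmic along $R$. Decomposing into eigenvectors and using Lemma \ref{branched}, we see that all of $V$ is logarithmic along $R$ unless there is a transverse section.

A transverse section $w$ is locally a holomorphic vector field on $Y$ which is not tangent to $B$. At a general point we may therefore choose the coordinates above so that $w=\partial/\partial y_1$. Then, for a meromorphic function or vector field $a\neq0$,
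\begin{equation}\label{order}
m\nmid\ord_Ra\quad\Longrightarrow\quad\ord_R\frac{\partial^ja}{\partial y_1^j}=\ord_Ra-jm\quad\mbox{for all }j\geq0.
\end{equation}

\begin{lemma}\label{vertical}
If some section is transverse to $R$, then $I_R\subset G_0$.
\end{lemma}

\begin{proof}
Let $w$ be transverse. We have to show that every $v$ branched along $R$ lies in $V_0$. Suppose that $v(h)\neq0$ for some $h\in\sM(Y)$. Replacing $h$ by $1/h$ if necessary, we may assume that $h$ has no pole along $B$. By Proposition \ref{bracket}(2), the derivations $v$ and $w$ of $\sM(X)$ commute, so
$$
w^j(v(h))=v(w^j(h))\qquad(j\geq0).
$$
Near a general point of $R$, the function $w^j(h)$ is holomorphic in $y_1,\dots,y_n$. Hence the right hand side has no pole along $R$. On the other hand, the order of $v(h)=t^ku(h)$ is congruent to $k$ modulo $m$. By (\ref{order}) the left hand side has a pole for large $j$, which is absurd.
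\end{proof}

\begin{proposition}\label{etale}
The covering $Y_0\to Y$ is unramified, and $W=H^0(Y_0,T_{Y_0})$.
\end{proposition}

\begin{proof}
For each prime divisor $R\subset X$, Lemma \ref{vertical} shows that either $I_R\subset G_0$ or all sections are logarithmic along $R$. In both cases the elements of $W$ are holomorphic vector fields on $Y_0$ at the general point of $q(R)$. Since $Y_0$ is normal, $W=H^0(Y_0,T_{Y_0})$.

Suppose that $I_R\not\subset G_0$ for some $R$. Then $I_R$ acts non-trivially on $V/V_0$, so by (\ref{sum}) there is a section $v\in W\setminus V_0$ branched along $R$. By Lemma \ref{branched}, the vector field $v$ on $Y_0$ vanishes along $q(R)$. Lift it to the functorial resolution $M$ of $Y_0$, whose canonical bundle is pseudo-effective. It vanishes on the strict transform of $q(R)$, so Proposition \ref{count}(2) shows that it is tangent to every prime divisor of $M$. In particular it is tangent to the level sets of all meromorphic functions. This contradicts $v\notin V_0$.

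Thus $Y_0\to Y$ is unramified in codimension one, and hence everywhere by purity of the branch locus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By assumption there is a section $v$ branched along $R$. We must show that no section $w$ is transverse to $R$. Averaging (\ref{sum}) gives $V^{I_R}=W^{I_R}+V_0^{I_R}$, and the logarithmic sections form a linear subspace. So it is enough to exclude $w\in W$ and $w\in V_0$.

\smallskip
Suppose that $w\in W$. By Proposition \ref{etale}, $Y_0$ is a manifold with pseudo-effective canonical bundle, $f^*T_Y=q^*T_{Y_0}$, and $w$ is a vector field on $Y_0$ which is not tangent to $q(R)$. The product $\prod_{g\in G_0}g^*v$ descends to a non-zero section of $\Sym^{|G_0|}T_{Y_0}$ which vanishes on $q(R)$. This contradicts Proposition \ref{count}(1).

\smallskip
Suppose that $w\in V_0$. Define meromorphic sections of $f^*T_Y$ by $v_0=v$ and $v_{j+1}=[w,v_j]$. By (\ref{order}),
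$$
\ord_Rv_j=\ord_Rv-jm.
$$
Let $l\leq n$ be the least index with $v_0\wedge\dots\wedge v_l=0$. Locally, Cramer's rule expresses $v_l$ in terms of $v_0,\dots,v_{l-1}$ with meromorphic coefficients. These coefficients are unique and so glue. We obtain a relation
$$
c_0v_0+\dots+c_lv_l=0,\qquad c_j\in\sM(X),\quad c_l=1.
$$
Since $w\in V_0$, we have $w(c_j)=0$, which means that $c_j$ does not depend on $t$. Each non-zero $c_j$ therefore has order $0$ along $R$. But then the non-zero terms of the relation have pairwise different orders along $R$, and their sum cannot vanish.
\end{proof}

\section{Proof of the Main Results}

From now on $f:X\to Y$ is as in Theorem \ref{main}, $n=\dim Y$, and $V=H^0(X,f^*T_Y)$. This is the Zariski tangent space of $\Hol(X,Y)$ at $f$.

\begin{construction}\label{constr}
Let $X\to X'\to Y$ be the Stein factorization, and let $\hat f:\hat X\to Y$ be the Galois closure of $X'\to Y$, with group $G$. Write $X'=\hat X/H$ and $\hat V=H^0(\hat X,\hat f^*T_Y)$, so that $V=\hat V^H$. Let $H'\supset H$ be the group of all elements of $G$ which fix $V$ pointwise. Then $V=\hat V^{H'}$. We set
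$$
Z=\hat X/H',
$$
with the natural maps $\alpha:X\to Z$ and $\beta:Z\to Y$.

This factorization has an intrinsic description. Evaluation of sections defines a holomorphic map $e_f$ from $X$ to the total space of the vector bundle $\Hom(V,T_Y)$ over $Y$. It factors as $e_f=e\circ\alpha$, and $e$ is finite. An element of $G\setminus H'$ changes some section in $V$, so $e$ is generically injective. Hence $Z$ is the normalization of $e_f(X)$.
\end{construction}

\begin{proposition}\label{tangent}
The map $H^0(Z,T_Z)\to V$, $\xi\mapsto\alpha^*d\beta(\xi)$, is bijective.
\end{proposition}

\begin{proof}
It is injective because $\beta$ is generically unramified. An element $v\in V=\hat V^{H'}$ defines a meromorphic vector field on $Z$, and we have to see that it has no pole along the image of any prime divisor $R\subset\hat X$. If $I_R\subset H'$, then $\beta$ is unramified at the general point of this image. Otherwise $I_R$ acts non-trivially on $\hat V$, and $v$ is logarithmic along $R$ by Theorem \ref{key}.
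\end{proof}

The next lemma is the usual rigidity argument; compare [KP08, Section 2] for the projective case.

\begin{lemma}\label{surj}
Every map in $\Hol_f(X,Y)$ is surjective.
\end{lemma}

\begin{proof}
A map is surjective if and only if it has rank $n$ at some smooth point, and this is an open condition. Suppose that $f_0$ is not surjective, and let $X\to X_0\to Y$ be its Stein factorization, so that $\dim X_0<n$. Cover $X_0$ by finitely many compact sets, each mapped into a coordinate ball of $Y$. A map close to $f_0$ sends every fiber of $X\to X_0$ into one of these balls, hence to a point. Its image has dimension less than $n$. So non-surjectivity is an open condition as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider
$$
\Phi:\Aut^0(Z)\to\Hol_f(X,Y),\qquad g\mapsto\beta\circ g\circ\alpha.
$$
Embed the germ of $\Hol(X,Y)$ at $f$ in a smooth germ of dimension $\dim V$. By Proposition \ref{tangent}, the composition of $\Phi$ with this embedding is biholomorphic near the identity. So $\Hol(X,Y)$ is smooth at $f$. By Lemma \ref{surj} this applies at every point of $\Hol_f(X,Y)$, which is therefore a connected manifold of dimension $\dim V$.

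Let $f'=\Phi(g)$. The differential of $\Phi$ at $g$ is the injective map
$$
H^0(Z,T_Z)\to H^0(X,f'^*T_Y),\qquad\xi\mapsto(g\circ\alpha)^*d\beta(\xi).
$$
It is bijective for dimension reasons. Thus $\Phi$ is locally biholomorphic, and its image $O(f)$ is open. The bijection also identifies $e_{f'}$ with $e\circ g\circ\alpha$. Hence Construction \ref{constr}, applied to $f'$, gives the factorization $\beta\circ(g\circ\alpha)$, and $O(f')=O(f)$.

It follows that the sets $O(f')$, for $f'\in\Hol_f(X,Y)$, form a partition of $\Hol_f(X,Y)$ into open subsets. So $\Phi$ is surjective. Finally, $\Phi(g)=\Phi(g')$ if and only if $g'g^{-1}\in\Aut(Z/Y)$, since $\alpha$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suppl}]
We keep Construction \ref{constr}. Let $\hat V_0\subset\hat V$ and $G_0\subset G$ be the objects attached to $\hat f$ in Section 3.

\smallskip
(1) The covering $Y_1=\hat X/(G_0H')\to Y$ is unramified by Proposition \ref{etale}, and $\beta$ factors through it. Averaging (\ref{sum}) over $H'$ gives
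$$
V=\hat V^{G_0H'}+\hat V_0^{H'}=H^0(Y_1,T_{Y_1})+(V\cap\hat V_0).
$$

\smallskip
For (2) and (3), let $\hat Z$ be the space attached to $\hat f$ by Construction \ref{constr}. Then $\hat V=H^0(\hat Z,T_{\hat Z})$ and $Z=\hat Z/H'$. Let $V'\subset\hat V$ be the $G$-submodule generated by $V$. If $\beta$ is ramified, then by purity there is a prime divisor $R\subset\hat X$ with $I_R\not\subset H'$. So $V'$ contains a section $v$ branched along $R$. By Lemma \ref{branched}, the vector field $v$ vanishes along a divisor of $\hat Z$.

Such a $v$ cannot lie in the Lie algebra of a compact complex torus in $\Aut^0(\hat Z)$. Indeed, the identity component of the stabilizer of a point in such a torus is a compact connected complex Lie group. It acts trivially on all jets at that point, and is therefore trivial. In both cases we reach a contradiction by producing such a torus.

\smallskip
(2) Since $I_R\subset G_0$ by Proposition \ref{etale}, we have $v\in\hat V_0$. If $a(Y)=n$, then $\hat V_0=0$ and we are done. Let $a(Y)=n-1$ and lift $v$ to the functorial resolution $M$ of $\hat Z$. Choose a smooth modification $M'\to M$ on which the algebraic reduction is a holomorphic map $\pi:M'\to A$, with connected fibers, onto a projective manifold of dimension $n-1$.

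A general fiber $E$ of $\pi$ is the normalization of a curve in $M$ invariant under the flow of $v$. So $v$ induces a non-zero holomorphic vector field on $E$. Since $\deg K_E=K_{M'}\cdot E\geq0$, the curve $E$ is elliptic. Thus, over a dense Zariski open set $A^\circ\subset A$, the map $\pi$ is smooth and $v$ is holomorphic without zeros. The flow identifies the fiber over $b\in A^\circ$ with $\bC/\Lambda_b$. Locally $\Lambda_b=\lambda(b)(\bZ+\tau(b)\bZ)$, with $\lambda$ and $\tau$ holomorphic and $\operatorname{Im}\tau>0$. The covolume $c=|\lambda|^2\operatorname{Im}\tau$ is a function on $A^\circ$, and
$$
\ddbar(-\log c)=\frac{i\,d\tau\wedge d\bar\tau}{4(\operatorname{Im}\tau)^2}\geq0.
$$
Fix a Hermitian metric on $M$. The area of the image of $\pi^{-1}(b)$ in $M$ is at most a constant times $c(b)$, because $v$ is bounded. By Lelong's inequality the areas of compact curves in $M$ have a positive lower bound. Hence $-\log c$ is bounded above. It extends to a psh function on $A$ and is constant. It follows that $\tau$, and then $\lambda$, are locally constant. So $\Lambda_b$ is a fixed lattice $\Lambda$, and the flow of $v$ factors through the torus $\bC/\Lambda$.

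\smallskip
(3) If $\Hol_f(X,Y)$ is compact, then so is $\Aut^0(Z)$ by Theorem \ref{main}, and this group is a torus. Let $T\subset\Aut^0(\hat Z)$ be the connected Lie subgroup with Lie algebra $V$. Its elements descend to $Z$. This gives a covering $T\to\Aut^0(Z)$ whose kernel lies in the finite group $\Aut(\hat Z/Z)$. Thus $T$ and its $G$-conjugates are compact. They have trivial adjoint action, so they are central in $\Aut^0(\hat Z)$ and generate a torus. The Lie algebra of this torus is $V'$, as required.

If $Y$ is in class $\sC$, then so is the functorial resolution $M$ of $Z$, being generically finite over $Y$ (see [CP94]). As $K_M$ is pseudo-effective, $M$ is not uniruled. By Fujiki's theorem [Fu78, Theorem 5.5 and Proposition 5.10], the identity component of the automorphism group of a non-uniruled manifold in class $\sC$ is a torus. Hence $\Aut^0(Z)=\Aut^0(M)$ and $\Hol_f(X,Y)$ are compact.

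\smallskip
(4) By Proposition \ref{bracket}(3), applied to $\beta$, the Lie algebra $H^0(Z,T_Z)$ is commutative.

\smallskip
Finally, suppose that $\Aut^0(Z)$ is commutative. An element $g\in\Aut(Z/Y)\cap\Aut^0(Z)$ then fixes every vector field on $Z$, so $e\circ g=e$. As $e$ is generically injective, $g$ is the identity. This proves the last assertion.
\end{proof}

\section{Examples}

A compact complex surface with $\kappa\geq0$ is either K\"ahler or of algebraic dimension one, so $\beta$ is unramified for such targets by Theorem \ref{suppl}. This changes in dimension three.

\begin{example}
We use the threefolds of Blanchard and Calabi; see [Ca01, Section 5]. Let $C$ be a hyperelliptic curve of genus $g\geq3$ and $L$ its hyperelliptic line bundle, with a basis of sections $s_1,s_2$. The sections
$$
(s_1,s_2),\quad(is_1,-is_2),\quad(-s_2,s_1),\quad(is_2,is_1)
$$
of $L\oplus L$ are linearly independent over $\mathbb R$ at every point. The quotient of $L\oplus L$ by the lattice they generate is a compact threefold $\pi:Y\to C$ with
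$$
T_{Y/C}=\pi^*(L\oplus L),\qquad K_Y=\pi^*L^{g-3}.
$$
So $K_Y$ is trivial for $g=3$, and $\kappa(Y)=1$ for $g>3$.

Choose $\sigma_1,\dots,\sigma_k\in H^0(C,L^2)$ with simple and pairwise disjoint zeros. Let $C'\to C$ be the covering obtained by extracting their square roots, and let $f:X=Y\times_CC'\to Y$ be the projection. The sections $(\sqrt{\sigma_j},0)$ of $f^*T_Y$ are linearly independent, so $\dim\Hol_f(X,Y)\geq k$. Each of them is locally two-valued around a fiber of $\pi$, so none comes from an unramified covering of $Y$. Hence $\beta$ is ramified in every factorization as in Theorem \ref{main}.

By Theorem \ref{suppl}, $\Hol_f(X,Y)$ is not compact and $a(Y)=1$. Taking products with abelian varieties, we get examples with $a(Y)=n-2$ in each dimension $n\geq3$.
\end{example}

\begin{example}
The branching of $\beta$ can be arbitrarily complicated. Let $S$ be a projective manifold with $\kappa(S)\geq0$ and $p:S'\to S$ any finite covering with $S'$ normal. Choose a line bundle $L$ on $S$ such that $p^*L^2$ is very ample. Let $P$ be the principal $SL_2(\bC)$-bundle associated with $L\oplus L^{-1}$, let $\Gamma\subset SL_2(\bC)$ be a cocompact lattice, and consider $\pi:Y=P/\Gamma\to S$. Then
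$$
T_{Y/S}=\pi^*\operatorname{ad}P=\pi^*(L^2\oplus\sO_S\oplus L^{-2}),\qquad K_Y=\pi^*K_S.
$$
For $f:X=Y\times_SS'\to Y$, the sections of $p^*L^2$ give sections of $f^*T_Y$ which separate the points of each fiber of $f$. Thus necessarily $Z=X$ and $\beta=f$. The group $\Aut^0(Z)$ is not commutative, since its Lie algebra contains $H^0(S',p^*\operatorname{ad}P)$.
\end{example}

\begin{example}
Consider the Hopf surfaces
$$
X=(\bC^2\setminus\{0\})/\langle2\rangle,\qquad Y=(\bC^2\setminus\{0\})/\langle4\rangle,
$$
which contain no rational curves. The pairs $Q=(Q_1,Q_2)$ of coprime quadratic forms define a connected six-dimensional family of surjective maps $X\to Y$.

Suppose that one of them had a factorization as in Theorem \ref{main}. Then all of them would be constant on the fibers of $\alpha$. If $x$ and $x'$ represent points in the same fiber, the countably many linear spaces $\{Q\mid Q(x)=4^jQ(x')\}$, $j\in\bZ$, cover an open set. One of them must contain all pairs $Q$, which gives $x=\pm2^jx'$. Hence $Z$ is $X$ or $X/\{\pm1\}$. In both cases the vector fields on $Z$ are the linear ones, and $\dim\Aut^0(Z)=4<6$. So the hypothesis on $K_Y$ in Theorem \ref{main} cannot be replaced by the absence of rational curves.
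\end{example}

The last example concerns only the factorization. We do not know whether unobstructedness alone holds for all compact complex manifolds which are not uniruled. We have also not treated singular targets, which [HKP06] allows in the projective case.

\end{document}
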